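\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CI}{\mathbb{C}_{\infty}}
\newcommand{\SI}{\mathbb{S}_{\infty}}
\newcommand{\Ks}{K_{\infty}^{\mathrm{sep}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
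\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tpi}{\widetilde{\pi}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Goss $L$-functions as Mellin Transforms]{Mellin Transform Formulas on the Whole Goss Plane and a Converse Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld modules, Anderson modules, Mellin transform, Drinfeld modular forms, Goss $L$-functions}
\subjclass[2020]{Primary 11G09, 11M38; Secondary 11F52}

\begin{abstract}
Gezmi\c{s} and Green related the values of the dual Goss $L$-function of a Drinfeld module at non-negative integers to Mellin transforms of a rigid analytic trivialization. We turn this relation between values into an identity of functions. For every abelian, uniformizable Anderson module over $\F_q(\theta)$, the $L$-function on the whole Goss plane is a determinant of Mellin transforms of the trivialization, with kernels that do not depend on the module and with no unspecified constant. Applied to the matrix valued modular form of Gezmi\c{s} and Green, this determinant attaches an entire function to every separable lattice. We prove that this function is a Dirichlet series exactly when the corresponding Drinfeld module has coefficients in $\F_q[\theta]$. We also show that no finite formula of this type holds for all Drinfeld modules of a given rank.
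\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Context}
If $f$ is the newform attached to an elliptic curve $E$ over $\mathbb{Q}$, then
\begin{equation}\label{E:classical}
\int_0^\infty f(iv)v^{s-1}\,dv=(2\pi)^{-s}\Gamma(s)L(E,s).
\end{equation}
This formula holds for every $s$, and its kernel $v^{s-1}$ does not depend on $E$. All of the arithmetic therefore enters through $f$.

Goss \cite{Gos02} asked whether a Drinfeld module can be modular in a comparable sense. The obvious approach fails in rank at least two, since the Galois representations attached to cuspidal Drinfeld eigenforms are one dimensional \cite{Boc}. A different approach was opened by Green \cite{Gre24} and by Gezmi\c{s} and Green \cite{GG25,GG26a}. They construct an algebraic Mellin transform $\cM_{\zz}$, depending on a point $\zz$. In \cite[Thm.~1.6]{GG26a} they express the logarithm of an abelian, uniformizable Anderson module through $\cM_\zz$ and a rigid analytic trivialization $\Psi$. For Drinfeld modules they show in \cite[Thm.~1.11]{GG26a} that a twist of $\Psi$ is the value of a matrix valued modular form, and that for $\phi$ defined over $\F_q[\theta]$ one has
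\begin{equation}\label{E:GG}
L(\phi^\vee,0)=\mathfrak{c}_\phi\,\cM_{\zz}\bigl(\mathcal{I}(\phi)(\Psi^{\tr})^{(-1)}\bigr)
\end{equation}
with a row vector $\mathcal{I}(\phi)$ built from Anderson generating functions. Their sequel \cite{GG26b} treats $L(\phi^\vee,k)$ for each positive integer $k$, with a determinant of transforms on the right.

These results rest on the class formula of Taelman \cite{Tae12} and its extension in \cite{ANDTR20}. Except for modules with small coefficients, the points and the rational constants in them depend on $\phi$ through its unit and class modules. For instance, the point $\zz$ in \eqref{E:GG} is defined from a rational multiple of $L(\phi^\vee,0)$ itself. Class formulas with a variable \cite{ANDTR22,CGL26} let the first coordinate of the Goss plane $\CI^\times\times\Z_p$ vary, while the second remains a fixed integer. Gezmi\c{s} and Green point out that \eqref{E:GG} compares values only, and that a modularity statement ought to compare functions.

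We prove such a comparison. Like \eqref{E:classical}, our formula holds for every $s$ and has kernels which are independent of the module. It involves a determinant, in general an infinite one, and we show that a formula uniform in the module cannot be finite.

\subsection{Precise Description of Results}\label{S:results}
Let $q$ be a power of a prime $p$. Put $A:=\F_q[\theta]$, $K:=\F_q(\theta)$ and $K_\infty:=\F_q((1/\theta))$, with $|\theta|=q$. Let $\CI$ be a completed algebraic closure of $K_\infty$, and let $\TT\subset\CI[[t]]$ be the ring of series converging on $|t|\le1$. For $f=\sum f_nt^n$ we set $f^{(i)}:=\sum f_n^{q^i}t^n$, and we twist matrices entrywise. We shall use
\[
\omega:=(-\theta)^{1/(q-1)}\prod_{j\ge0}\Bigl(1-\frac{t}{\theta^{q^j}}\Bigr)^{-1},\qquad \ell_n:=\prod_{k=1}^n(\theta-\theta^{q^k}),
\]
as well as $\Omega:=1/\omega^{(1)}$ and the Carlitz period $\tpi=-1/\Omega(\theta)$.

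Let $\phi$ be an abelian, uniformizable Anderson module of dimension $d$ and rank $r$, and let $\dd$ be the constant term of $\phi_\theta\in\Mat_d(\CI[\tau])$. The $t$-motive of $\phi$ is $M:=\Mat_{1\times d}(\CI[\tau])$, on which $t$ acts by right multiplication by $\phi_\theta$. Fix a $\CI[t]$-basis of $M$, written as the rows of a matrix $\mm$, and define $\Theta=\sum_k\Theta_kt^k\in\Mat_r(\CI[t])$ by $\tau\mm=\Theta\cdot\mm$. For $\uu,\zz\in\CI^d$ consider the column vectors
\[
Y_\uu:=\sum_{i\ge0}\mm\bigl(\Exp_\phi(\dd^{-i-1}\uu)\bigr)t^i,\qquad
\mathbf{p}_\zz:=\sum_k\Theta_k\sum_{i=0}^{k-1}\mm\bigl(\phi_{\theta^{k-1-i}}(\zz)\bigr)t^i .
\]
The first is an Anderson generating function and the second is a polynomial. Given a basis $\lambda_1,\dots,\lambda_r$ of the period lattice, put
\[
\Upsilon:=[Y_{\lambda_1},\dots,Y_{\lambda_r}]\in\GL_r(\TT),\qquad \Xi:=(\Upsilon^{(1)})^{-1}.
\]
For the basis $\mm$ used in \cite{GG26a} we have $\Xi=\Psi^{\tr}$ and $\Upsilon^{-1}=(\Psi^{\tr})^{(-1)}$.

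The transform $\cM_\zz$ converts a row vector of functions of $t$ into a row vector of series in $\tau$, and evaluates the result at $\zz$. In \S\ref{S:first} we extend the first step to all rows of entire functions. We apply it to matrices row by row. Our first result deforms the logarithm formula of \cite{GG26a} into an identity in a free variable $\xi$.

\begin{theorem}\label{T:log}
Let $\xi\in\CI\setminus\{\theta,\theta^q,\theta^{q^2},\dots\}$. Whenever $\Log_\phi(\zz)$ converges,
\begin{equation}\label{E:log}
\cM_\zz\left(\frac{\Upsilon(t)^{-1}-\Upsilon(\xi)^{-1}}{t-\xi}\right)=-\Upsilon(\xi)^{-1}Y_{\Log_\phi(\zz)}(\xi).
\end{equation}
For $\zz$ small enough, both sides are equal to $\sum_{m\ge0}(\Xi\,\mathbf{p}_\zz)^{(m)}(\xi)$.
\end{theorem}

The period formula in \cite[Thm.~1.6]{GG26a} is a residue of \eqref{E:log} at $\xi=\theta$; see Remark \ref{R:residue}. For us the main point is that $\cM_\zz$ amounts to summing the trivialization over its Frobenius twists. A variable $s$ can be inserted into such a sum, and this leads to our principal results.

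\subsection{$L$-functions on the Goss plane}\label{S:introL}
The Goss plane is the group $\SI:=\CI^\times\times\Z_p$, written additively. For $s=(x,y)$ and a monic $a\in A$ one puts $a^s:=x^{\deg a}\langle a\rangle^y$, where $\langle a\rangle:=a/\theta^{\deg a}$. An integer $n$ is identified with $(\theta^n,n)$.

Let $X$ be a new variable. For a scalar or matrix function $f$ of $X$ we write
\[
f^{[m]}:=f(X)f(X^q)\cdots f(X^{q^{m-1}}),\qquad f^{[0]}:=1.
\]
For $B\in\Mat_r(A[t])$, let $\widehat B\in\Mat_r(\CI[X])$ be the result of the substitution $(t,\theta)\mapsto(\theta,X)$. For each $y$ we define a power series in $x^{-1}$ by
\begin{equation}\label{E:LB}
L(B,s):=\prod_v\det\bigl(1-v^{-s}\widehat B^{[\deg v]}(\zeta_v)\bigr)^{-1},
\end{equation}
where $v$ runs over the monic primes of $A$ and $\zeta_v\in\CI$ is a root of $v$.

Suppose that $\phi$ is defined over $K$. We can then choose $\mm$ over $K$, and an integer $e\geq1$, such that $(t-\theta)^e\Theta^{-1}\in\Mat_r(A[t])$. Put
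\[
G_\phi:=\Omega^{-e}\,\Xi,\qquad B_\phi:=G_\phi^{-1}G_\phi^{(1)}=\bigl((t-\theta)^e\Theta^{-1}\bigr)^{(1)}.
\]
The dual Goss $L$-function is $L(\phi^\vee,s):=L(B_\phi,s+e)$. At all but finitely many primes its Euler factors are the usual ones, given by the Tate module. At the remaining primes they are those of the chosen integral model (see \S\ref{S:euler}).

The substitution $(t,\theta)\mapsto(\theta,X)$ also makes sense for $G_\phi$, near each of the points $X=\theta^{q^i}$. Let $F/K_\infty$ be finite and separable, so that the hyperderivatives $\partial_\theta^k$ extend to $F$. If $G\in\Mat_r(F[[t]])$ converges on $|t|\le q$, we define germs
\begin{equation}\label{E:hat}
\widehat G(X):=\sum_{k\ge0}(\partial_\theta^kG)^{(i)}\big|_{t=\theta}\,(X-\theta^{q^i})^k\quad\text{at }X=\theta^{q^i},\ i\ge0.
\end{equation}
We call $G$ \emph{regular} if, in addition, it has an inverse converging on $|t|\le q$. The matrix $G_\phi$ is regular.

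An \emph{expansion} of $y\in\Z_p$ is a bounded sequence $\yy=(y_0,y_1,\dots)$ of non-negative integers with $y=\sum y_iq^i$. We set $|\yy|:=\sum y_i$, and call $\yy$ finite or infinite according as $|\yy|$ is. Every $y$ has a unique expansion with all $y_i\in\{1,\dots,q\}$, obtained by adding $1$ to each base $q$ digit of $y-1/(1-q)$. We call it the \emph{canonical} expansion. Put
\[
u_i:=1-X/\theta^{q^i},\qquad \chi_\yy:=\prod_{i\ge0}u_i^{-y_i}.
\]

\begin{definition}\label{D:mellin}
Let $G$ be regular, let $s=(x,y)$, and fix an expansion $\yy$ of $y$. The \emph{Mellin transform of $G$ at $s$} against a rational function $f(X)$ is
\begin{equation}\label{E:mellin}
\cM_s(G,f):=\sum_{m\ge0}x^{-m}\chi_\yy^{[m]}(X)\,\widehat G(X^{q^m})f(X^{q^m}).
\end{equation}
Let $\bM(G,s)$ be the block matrix indexed by the pairs $(i,j)$ with $i\geq0$ and $1\le j\le y_i$, with the $r\times r$ blocks
\[
\bM(G,s)_{(i,j),(k,l)}:=[u_i^{-j}]\,\cM_s(G,u_k^{-l}).
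\]
Here $[u_i^{-j}]$ is the coefficient of $u_i^{-j}$ in the Laurent expansion at $X=\theta^{q^i}$, taken term by term. Let $\bM_N(G,s)$ be the part with $i,k<N$. When the limit exists, we put
\[
\Det\bM(G,s):=\lim_{N\to\infty}\frac{\det\bM_N(G,s)}{\prod_{i<N}\det\bigl(G^{(i)}(\theta)\bigr)^{y_i}}.
\]
\end{definition}

The transform \eqref{E:mellin} is additive in $G$, and its kernel does not involve $G$. At a root of a prime $v$ of degree $m$, the factor $x^{-m}\chi_\yy^{[m]}$ takes the value $v^{-s}$. To compare with Theorem \ref{T:log}, take $s=e$, $\yy=(e,0,0,\dots)$ and $f=(\theta-X)^{-e}\widehat P$ with $P\in A[t]$. Then $\cM_s(G_\phi,f)$ is the sum $\omega^e\sum_m(\Xi P)^{(m)}$, written in the variable $X$.

\begin{theorem}\label{T:main}
Let $\phi$ be an abelian, uniformizable Anderson module over $K$, and let $s=(x,y)$ be any point of $\SI$. Let $\yy$ be the canonical expansion of $y$, or any other expansion with $|\yy|\ge\deg_\theta B_\phi-q+2$. Then all entries of $\bM(G_\phi,s)$ converge, and
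\[
L(\phi^\vee,s-e)=\Det\bM(G_\phi,s).
\]
\end{theorem}

For the Carlitz module we can take $G_\phi=1$, and every expansion is allowed. The case $\yy=(1,0,\dots)$ is Carlitz's formula $\zeta_A(1)=\sum1/\ell_m$. The base $q$ digits of a positive integer $n$ give $\zeta_A(n)$ as a determinant whose size is the digit sum of $n$.

\subsection{The modular form}\label{S:intromod}
Let $\ww\in\CI^r$ have $K_\infty$-linearly independent entries. The lattice they span defines a Drinfeld module
\[
\phi(\ww)_\theta=\theta+g_1(\ww)\tau+\dots+g_r(\ww)\tau^r.
\]
We do not normalize the last entry of $\ww$ to be $1$, because the $L$-function depends on the model and not only on its isomorphism class over $\CI$. Let $\Psi(\ww)$ be the trivialization of \cite{GG26a}, recalled in \S\ref{S:drinfeld}, and put
\[
\cZ(\ww):=\bigl(\Omega^{-1}\Psi(\ww)^{\tr}\bigr)^{(r-1)}.
\]
Up to the factor $\omega^{(r)}$, this is the homogeneous version of the modular form of weights $(q^{r-1},\dots,q,1)$ in \cite[Thm.~1.11(i)]{GG26a}. We have $\det\cZ(\ww)=h(\ww)(\omega^{(r)})^{r-1}$, where $h^{q-1}=(-1)^{r-1}g_r$; thus $h$ is Gekeler's cusp form, suitably normalized.

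We call $\ww$ \emph{separable} if its entries lie in $\Ks$. Separable points are dense, and they include the period vectors of all Drinfeld modules over $\Ks$. For such a point $\cZ(\ww)$ is regular. Using canonical expansions, we define
\[
\cL(\ww,s):=\Det\bM(\cZ(\ww),s).
\]

\begin{theorem}\label{T:modular}
Let $\ww$ be separable.
\begin{itemize}
\item[(i)] The function $\cL(\ww,s)$ is defined and continuous on all of $\SI$, and is entire in $x^{-1}$. It satisfies $\cL(\gamma\ww,s)=\cL(\ww,s)$ for $\gamma\in\GL_r(A)$.
\item[(ii)] If $g_1(\ww),\dots,g_r(\ww)\in A$, then
\[
\cL(\ww,s)=L(\phi(\ww)^\vee,s-1)\quad\text{for all }s\in\SI,
\]
where the Euler factor at each prime, good or bad, is that of the reduction of $\phi(\ww)$. If moreover $y$ is a positive integer with a finite expansion $\yy$ such that $|\yy|\ge\max_j\{q^r,q^{r-j}\deg g_j\}-q+2$, then for this expansion
\begin{equation}\label{E:gamma}
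\det\bM(\cZ(\ww),s)=h(\ww)^y\,\Gamma(\yy)^{r-1}L(\phi(\ww)^\vee,s-1),
\end{equation}
where $\Gamma(\yy):=\prod_i(-\tpi\,\ell_{i+r-1})^{y_i}$.
\item[(iii)] Conversely, suppose that there are $c_a\in\CI$ such that, for every $y$, we have $\cL(\ww,s)=\sum_{a\text{ monic}}c_aa^{-s}$ as power series in $x^{-1}$. Then $g_1(\ww),\dots,g_r(\ww)\in A$.
\end{itemize}
\end{theorem}

Formula \eqref{E:gamma} has the shape of \eqref{E:classical}, with a power of the period and a gamma factor. One would like best to have a single transform in place of the determinant. Our last result rules this out. Fix $r$. For Drinfeld modules of rank $r$ over $A$, the matrices $\cZ^{-1}\cZ^{(m)}$ lie in $\Mat_r(A[t])$ and do not depend on the basis of the lattice. By a \emph{linear transform} we mean a rule
\[
\phi\longmapsto\sum_{m\ge0}\kappa_m(\cZ^{-1}\cZ^{(m)})\,x^{-m}\in\CI[[x^{-1}]],
\]
where the $\kappa_m\colon\Mat_r(A[t])\to\CI$ are arbitrary $\F_q$-linear maps independent of $\phi$. For each $y$, the $L$-function is an infinite determinant of linear transforms (Remark \ref{R:normalized}).

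\begin{theorem}\label{T:nogo}
Let $r\ge1$ and $y\in\Z_p$. No polynomial in finitely many linear transforms, with coefficients in $\CI[[x^{-1}]]$, is equal to $L(\phi^\vee,(x,y)-1)$ for all Drinfeld modules $\phi$ of rank $r$ over $A$.
\end{theorem}

\begin{remark}
We use no class formula. Our starting point is the trace formula of Taguchi and Wan \cite{TW96} and Anderson \cite{And00}. The entireness of $L(\phi^\vee,s)$ is already known by that method. Products over the digits of the exponent are used in this context by Kramer-Miller and Upton \cite{KU23}. What is new here is to put the digits in the denominator, and to compute the Fredholm determinant on the resulting poles. The tool for this is the Weinstein--Aronszajn formula of perturbation theory \cite[Ch.~IV, \S6]{Kat}. Related determinants of polylogarithms, formed with hyperderivatives in $t$, occur as regulators in the work of Gazda and Maurischat \cite{GM22}.
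\end{remark}

\begin{remark}
As in \cite{GG26a}, the modular form is the same for all modules of a given rank, and the module enters as the point at which it is evaluated. We do not attach a Hecke eigenform to $\phi$. Since \eqref{E:hat} involves $\partial_\theta^k$, we also make no claim that $\cL(\ww,s)$ is rigid analytic in $\ww$.
\end{remark}

The paper is organized as follows. In \S\ref{S:prelim} we collect what is needed on trivializations, Euler factors and Fredholm determinants. Theorem \ref{T:log} is proved in \S\ref{S:first} and Theorem \ref{T:main} in \S\ref{S:main}. Theorems \ref{T:modular} and \ref{T:nogo} are proved in \S\ref{S:modular}.

\section{Preliminaries and Background}\label{S:prelim}
We keep the notation of the introduction. General references for Anderson modules are \cite{And86,Gos96,HJ20,NP21}.

\subsection{Rigid analytic trivializations}
It is standard that $\det\Theta\in\CI^\times(t-\theta)^d$, that $\Upsilon\in\GL_r(\TT)$, and that $\Upsilon^{(1)}=\Theta\Upsilon$; see \cite[\S4.3]{NP21}. Write $\mm\Exp_\phi=\sum_k\mu_k\tau^k$. Summing geometric series gives the meromorphic continuation
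\begin{equation}\label{E:AGF}
Y_\uu(t)=\sum_{k\ge0}\mu_k(\dd^{(k)}-t)^{-1}\uu^{(k)}.
\end{equation}
We note that a unit $H\in\TT^\times$ with $H^{(1)}/H\in\CI^\times$ is constant. Indeed, after scaling $H$ we have $H^{(1)}=H$, so that $H$ and $H^{-1}$ lie in $\F_q[t]$.

\begin{lemma}\label{L:regular}
\begin{itemize}
\item[(i)] The matrix $\Upsilon$ converges on $|t|<q$, and $\Upsilon^{-1}$ is entire.
\item[(ii)] If $\phi$ and $\mm$ are defined over $\Ks$, then so are the periods of $\phi$, and $\Omega^{-e}\Xi$ is regular for every $e\in\Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\dd-\theta$ is nilpotent, $|\dd^{-i}|=O(q^{-i})$. Hence every $Y_\uu$ converges on $|t|<q$. By the observation above, $\det\Upsilon\in\CI^\times\omega^d$, so $\Upsilon^{-1}$ converges there as well. Then
\begin{equation}\label{E:entire}
\Upsilon^{-1}=(\Upsilon^{(n)})^{-1}\,\Theta^{(n-1)}\cdots\Theta^{(1)}\Theta
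\end{equation}
converges on $|t|<q^{q^n}$ for every $n$.

(ii) The points $\Exp_\phi(\dd^{-n}\lambda_\nu)$ lie in the kernel of the \'etale map $\phi_{\theta^n}$, so they are defined over $\Ks$. For large $n$ we have $\lambda_\nu=\dd^n\Log_\phi(\Exp_\phi(\dd^{-n}\lambda_\nu))$. Thus one finite separable extension of $K_\infty$ contains the coordinates of all periods and the coefficients of $\Upsilon$ and $\omega$. By (i), both $\Xi^{\pm1}$ and $\Omega^{\pm1}$ converge on $|t|<q^q$.
\end{proof}

\subsection{Euler factors}\label{S:euler}
Let $\phi$ be defined over $K$. The $K[t]$-module $\Mat_{1\times d}(K[\tau])$ becomes $M$ after extending scalars, so it is finitely generated and torsion free. Hence $\mm$ can be chosen over $K$. The matrix $(t-\theta)^e\Theta^{-1}$ is polynomial in $t$ for $e=d$. Replacing $\mm$ by $a^{-1}\mm$ multiplies it by $a^{q-1}$, so its entries can be moved into $A[t]$.

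For all but finitely many primes $v$, the basis $\mm$ reduces to a basis of the $t$-motive of the reduction of $\phi$. If $n=\deg v$, then $\Theta^{(n-1)}\cdots\Theta\bmod v$ is the matrix of $\tau^n$ on this motive. After setting $t=\theta$, its eigenvalues $\alpha_1,\dots,\alpha_r$ are those of the Frobenius on the Tate module. Since $\prod_{k=1}^n(\theta-\zeta_v^{q^k})=v$, the eigenvalues of $\widehat B_\phi^{[n]}(\zeta_v)$ are the $v^e/\alpha_j$. The factor of $L(B_\phi,s+e)$ at $v$ is therefore $\prod_j(1-\alpha_j^{-1}v^{-s})^{-1}$, as in \cite[\S1.3]{GG26a}.

\subsection{Drinfeld modules}\label{S:drinfeld}
For $\phi=\phi(\ww)$ take $\mm=(1,\tau,\dots,\tau^{r-1})^{\tr}$, and take the entries of $\ww$ as periods. Let $V:=(g_{i+j-1}^{(1-j)})_{i,j}$, with $g_k=0$ for $k>r$. Following \cite[\S2.5.1]{GG26a}, put $\Psi(\ww):=((\Upsilon^{(1)})^{\tr}V)^{-1}$. Then $\Psi^{(-1)}=\Phi\Psi$, where $\Phi^{\tr}$ is the matrix of $\tau$ in the basis $(V^{\tr})^{(-1)}\mm$. The matrix $(t-\theta)\Phi^{-1}$ has first row $(g_1^{(-1)},\dots,g_r^{(-r)})$, has $t-\theta$ on the subdiagonal, and vanishes elsewhere. It follows that $\cZ^{(1)}=\cZ B$, where
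\begin{equation}\label{E:B}
B=\begin{pmatrix}a_1&t-\theta^{q^r}&&\\ \vdots&&\ddots&\\ a_{r-1}&&&t-\theta^{q^r}\\ a_r&0&\cdots&0\end{pmatrix},\qquad a_j:=g_j^{q^{r-j}}.
\end{equation}
If $\ww$ is separable, then $V^{(r-1)}$ has entries in $\Ks$, and $\cZ$ is regular by Lemma \ref{L:regular}. We have $\det B=(-1)^{r-1}g_r(t-\theta^{q^r})^{r-1}$. Hence the unit $\det\cZ/(\omega^{(r)})^{r-1}$ of $\TT$ is a constant $h$, and $h^{q-1}=(-1)^{r-1}g_r$.

Suppose now that all $g_j$ lie in $A$. As in \cite{CEP18}, the Euler factor of $L(\phi^\vee,s)$ at any prime $v$ is formed with the Frobenius eigenvalues of the reduction of $\phi$, whose rank $r'$ may be less than $r$. The factor is $1$ if $r'=0$. Modulo $v$, the matrix $B$ is block triangular. One diagonal block is strictly upper triangular. The other is the $(r-r')$-th twist of the matrix \eqref{E:B} of the reduction. Twisting only replaces $\zeta_v$ by a conjugate, so the computation in \S\ref{S:euler} gives
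\begin{equation}\label{E:LDrinfeld}
L(B,s)=L(\phi^\vee,s-1),
\end{equation}
with equality of all Euler factors.

\subsection{Germs at the points $\theta^{q^i}$}
For $0<\delta<1$ and a Laurent series in $u_i$, put $\|\sum f_ku_i^k\|_i:=\sup_k|f_k|\delta^{kq^i}$. For matrices we take the maximum over the entries. Since $u_{i+1}(X^q)=u_i^q$, we have
\begin{equation}\label{E:shift}
\|f(X^q)\|_i=\|f\|_{i+1}.
\end{equation}
For $k\ne i$, the function $u_k=1-\theta^{q^i-q^k}(1-u_i)$ is a unit on the disc $|u_i|\le\delta^{q^i}$, and
\begin{equation}\label{E:unorm}
\|u_k\|_i=q^{q^i-q^k}\ \ (k<i),\qquad \|u_i\|_i=\delta^{q^i},\qquad \|u_k\|_i=1\ \ (k>i).
\end{equation}

\begin{lemma}\label{L:germs}
Let $F/K_\infty$ be finite and separable. On the series $f\in F[[t]]$ converging on $|t|\le q$, the map $f\mapsto\widehat f$ is a ring homomorphism at each $\theta^{q^i}$. It extends the substitution $(t,\theta)\mapsto(\theta,X)$ on $A[t]$, and $\widehat{f^{(1)}}(X)=\widehat f(X^q)$. If $\delta$ is small enough in terms of $F$, then for each $f$ there is a constant $C$ with $\|\widehat f\|_i\le q^{Cq^i}$ for all $i\ge0$.
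\end{lemma}

\begin{proof}
The map $\iota(a):=\sum_k\partial^k_\theta(a)(-\theta u)^k$ is a ring homomorphism $F\to F[[u]]$. On $K_\infty$ it is the substitution $\theta\mapsto\theta(1-u)$, so there the coefficients of $\iota(a)$ have absolute value at most $|a|$. Write $F=K_\infty(\beta)$. Then $\iota(\beta)$ lifts a simple root of a polynomial over the ring of convergent power series. By Hensel's lemma it converges on some disc $|u|\le\delta$. Expanding $a\in F$ in powers of $\beta$, we obtain a constant $C_0$ such that the Gauss norm of $\iota(a)$ on this disc is at most $C_0|a|$.

For $f=\sum f_nt^n$, the germ at $\theta^{q^i}$ is $\sum_n\theta^n\iota(f_n)^{(i)}(u_i)$, where the twist acts on the coefficients. Its $n$-th term has norm at most $(C_0q^n|f_n|)^{q^i}$. This gives convergence and the bound. The remaining assertions follow from this expression and from $\iota(a^q)(u)=\iota(a)^{(1)}(u^q)$.
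\end{proof}

\subsection{The trace formula}\label{S:trace}
From now on $z:=x^{-1}$. We use the following results of Serre \cite{Ser62} on a completely continuous endomorphism $T$ of a Banach space over $\CI$ with an orthonormal basis. The series $\det(1-zT)$ is entire and depends continuously on $T$. Its coefficients are, up to sign, the sums of the principal minors of $T$. It is multiplicative in products and in short exact sequences, and $\det(1+UV)=\det(1+VU)$. Finally, $\det(1-zT)\sum_mz^mT^m$ is entire.

Fix $\rho\in q^{\mathbb{Q}}$ with $q^{1/q}<\rho<q$. Let $\cH$ be the Banach space of series $\sum_{k\ge1}f_kX^{-k}$ with $f_k\in\CI^r$ and $|f_k|\rho^{-k}\to0$. Let $\Pi$ be the map which deletes the non-negative powers of $X$ from a Laurent series. For a matrix $D$ analytic on the circle $|X|=\rho$, define
\[
T_D\colon\cH\to\cH,\qquad T_Df:=\Pi\bigl(D(X)f(X^q)\bigr).
\]
This operator is completely continuous, because $X^{-k}\mapsto X^{-qk}$ multiplies the norm by $\rho^{-(q-1)k}$. The next statement is a form of the trace formula of \cite{TW96,And00}. We include a proof, by Dwork's method, to fix the normalization.

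\begin{proposition}\label{P:trace}
If $D$ is analytic on the disc $|X|\le\rho$, then in $\CI[[z]]$ we have
\[
\det(1-zT_D)=\prod_v\det\bigl(1-z^{\deg v}D^{[\deg v]}(\zeta_v)\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
Each coefficient on either side is continuous in $D$, so we may assume that $D$ is a polynomial. Lift its coefficients to the ring $R$ of Witt vectors of $\CI$. Let $T$ be the operator $f\mapsto Df(X^q)$ on $R[X^{\pm1}]^r/R[X]^r$. For $k>\deg D$ it maps $X^{-k}R^r$ into the span of the $X^{-k'}R^r$ with $k'>k$. Its determinant and traces are thus those of a finite matrix. Now $\Tr T^n$ is the sum over $k\ge1$ of the coefficients of $X^{(q^n-1)k}$ in $\Tr D^{[n]}$. Hence
\[
\sum_{\zeta\in R,\ \zeta^{q^n}=\zeta}\Tr D^{[n]}(\zeta)=q^n\Tr D(0)^n+(q^n-1)\Tr T^n.
\]
Multiply by $z^n/n$, sum over $n$ and exponentiate. We find that the lifted Euler product equals $\det(1-zT)\det(1-qzT)^{-1}\det(1-qzD(0))^{-1}$. Reduction modulo $p$ gives the claim.
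\end{proof}

For a monic $a\in A$ we have $\prod_{a(\zeta)=0}u_i(\zeta)=\langle a\rangle^{q^i}$, with roots counted with multiplicity. Therefore
\begin{equation}\label{E:norm}
\prod_{a(\zeta)=0}\chi_\yy(\zeta)=\langle a\rangle^{-y}.
\end{equation}
Since $\chi_\yy$ is analytic on $|X|\le\rho$, Proposition \ref{P:trace} gives
\begin{equation}\label{E:LT}
L(B,s)=\det\bigl(1-zT_{\chi_\yy\widehat B}\bigr)\qquad\text{for all }B\in\Mat_r(A[t]).
\end{equation}

\section{Proof of Theorem \ref{T:log}}\label{S:first}

\subsection{The transform of an entire function}
Identify $M$ with $\Mat_{1\times r}(\CI[t])$ by means of $\mm$. Then $\tau^nM$ is spanned by the rows of $\mathfrak{T}_n:=\Theta^{(n-1)}\cdots\Theta$. Let $\cO_n$ be the ring of series converging on $|t|<q^{q^n}$. All zeros of $\det\mathfrak{T}_n$ lie in this disc, so
\[
M/\tau^nM=\Mat_{1\times r}(\cO_n)/\Mat_{1\times r}(\cO_n)\mathfrak{T}_n.
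\]
A row $f$ of entire functions therefore defines an element
\[
\cM(f)\in\varprojlim M/\tau^nM=\Mat_{1\times d}(\CI[[\tau]]).
\]
We let $\cM_\zz(f)$ be its value at $\zz$, when this converges. The map $\cM$ is $\CI$-linear, and
\begin{equation}\label{E:rules}
\cM(tf)=\cM(f)\phi_\theta,\qquad\cM(\Id_r)=\mm,\qquad\cM(\Upsilon^{-1})=0.
\end{equation}
The last equality follows from \eqref{E:entire}.

We check that $\cM$ extends the map $\varphi_\phi^{-1}$ of \cite{GG26a}. The map $\varphi_\phi$ is defined on certain rows $\mathcal{G}$ of series in $\tau$ which converge near the origin. It is the coordinate map on $M$. By \cite[Prop.~3.6]{GG26a}, the $\nu$-th entry of $\varphi_\phi(\mathcal{G})\Upsilon$ is $\sum_i\mathcal{G}(\Exp_\phi(\dd^{-i-1}\lambda_\nu))t^i$. If $\mathcal{G}$ has no terms of degree less than $n$, the coefficients of this series are $O(q^{-iq^n})$. In that case $\varphi_\phi(\mathcal{G})\in\Mat_{1\times r}(\cO_n)\mathfrak{T}_n$ by \eqref{E:entire}. Apply this to the tails of an arbitrary $\mathcal{G}$. It follows that $\varphi_\phi(\mathcal{G})$ is entire and that $\cM(\varphi_\phi(\mathcal{G}))=\mathcal{G}$.

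\subsection{The deformed logarithm formula}
The last part of the following proof is Anderson's method of computing logarithms by Frobenius difference equations; compare \cite[\S2.5]{HJ20} and \cite{Che22}.

\begin{proof}[Proof of Theorem \ref{T:log}]
Let $\mathcal{K}_\xi(t)$ be the argument of $\cM_\zz$ in \eqref{E:log}. It is entire, and \eqref{E:rules} gives
\[
\cM(\mathcal{K}_\xi)\phi_\theta-\xi\cM(\mathcal{K}_\xi)=-\Upsilon(\xi)^{-1}\mm.
\]
Put $\mathcal{E}:=\sum_k\mu_k(\dd^{(k)}-\xi)^{-1}\tau^k$. This series converges everywhere, and $\mathcal{E}(\uu)=Y_\uu(\xi)$ by \eqref{E:AGF}. We have $\mathcal{E}\dd-\xi\mathcal{E}=\mm\Exp_\phi$, and hence
\[
(\mathcal{E}\Log_\phi)\phi_\theta-\xi\,\mathcal{E}\Log_\phi=\mm.
\]
As $t-\xi$ is invertible on each $M/\tau^nM$, it follows that $\cM(\mathcal{K}_\xi)=-\Upsilon(\xi)^{-1}\mathcal{E}\Log_\phi$. If $\Log_\phi(\zz)$ converges, then the terms of the double series $\mathcal{E}(\Log_\phi(\zz))$ tend to zero, because $\mathcal{E}$ is entire. We may thus arrange it by powers of $\tau$, and \eqref{E:log} follows.

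Now let $\zz$ be small and put $\uu:=\Log_\phi(\zz)$. The relation $\tau\mm=\sum_k\Theta_k\mm\phi_{\theta^k}$ gives $Y_\uu^{(1)}=\Theta Y_\uu+\mathbf{p}_\zz$. Thus $g:=\Upsilon^{-1}Y_\uu$ satisfies $g^{(1)}-g=\Xi\mathbf{p}_\zz$, and
\[
\sum_{m<n}(\Xi\mathbf{p}_\zz)^{(m)}=g^{(n)}-g.
\]
For $\zz$ small enough, $g$ has Gauss norm less than $1$ on $|t|\le\rho$. Then $g^{(n)}\to0$ on every bounded set, and the sum tends to $-g(\xi)$.
\end{proof}

\begin{remark}\label{R:residue}
Let $\mathcal{B}\in\Mat_{d\times r}(\CI[t])$ satisfy $\mathcal{B}\cdot\mm=\Id_d$. By \eqref{E:AGF}, the principal part of $\mathcal{B}Y_\uu$ at $t=\theta$ is $(\dd-t)^{-1}\uu$. Multiply \eqref{E:log} by $\mathcal{B}(\xi)\Upsilon(\xi)$ and take the residue at $\xi=\theta$ in each coefficient of $\tau$. This commutes with $\cM$, since $\mathcal{K}_\xi(t)$ is entire in both variables and each coefficient of $\cM(f)$ involves finitely many Taylor coefficients of $f$. We obtain
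\[
\Log_\phi(\zz)=\cM_\zz\bigl((\dd-t)^{-1}[\lambda_1,\dots,\lambda_r]\Upsilon^{-1}\bigr).
\]
In a tractable coordinate this is the period formula of \cite[Thm.~1.6]{GG26a}.
\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:main}
We first treat finite expansions and then pass to the limit. We abbreviate $\chi_\yy$ to $\chi$.

\subsection{Finite expansions}
With \S\ref{S:converse} in mind, we allow Laurent polynomials in the next proposition.

\begin{proposition}\label{P:finite}
Let $E\in\Mat_r(\CI[X,X^{-1}])$ have degree at most $b$, and let $\yy$ be finite with $|\yy|\ge b-q+2$. Choose any $W_i\in\GL_r(\CI[[u_i]])$ for $i\geq0$. Let $\bN$ be the block matrix, indexed as in Definition \ref{D:mellin}, with
\[
\bN_{(i,j),(k,l)}:=\sum_{m\ge0}z^m\,[u_i^{-j}]\Bigl(W_i\,(\chi E)^{[m]}\,u_k(X^{q^m})^{-l}\Bigr).
\]
Then the entries of $\bN$ are entire in $z$, and
\[
\det\bN=\det(1-zT_{\chi E})\prod_i\det\bigl(W_i|_{u_i=0}\bigr)^{y_i}.
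\]
\end{proposition}

\begin{proof}
\emph{Step 1: an operator with determinant $1$.} Put $n_i:=\sum_{k\ge0}y_{i+k}q^k$, so that $n_i=y_i+qn_{i+1}$. Let $\cV$ be the space of column vectors of meromorphic functions on $\rho\le|X|\le\infty$ which vanish at $\infty$, have a pole of order at most $n_i$ at $\theta^{q^i}$ for $i\ge0$, and have no other pole. Thus $\cV=Q^{-1}\cH$, where $Q:=\prod_i(1-\theta^{q^i}/X)^{n_i}$. We give $\cV$ the Gauss norm of the circle $|X|=\rho$. If $\mathbf{e}_1,\dots,\mathbf{e}_r$ are the unit vectors, the functions $Q^{-1}X^{-k}\mathbf{e}_\nu$ with $k\ge1$ form an orthogonal basis.

Define $Sf:=\chi Ef(X^q)$ for $f\in\cV$. At $\theta^{q^i}$ this function has a pole of order at most $y_i+qn_{i+1}=n_i$. It has no other pole in $\rho\leq|X|<\infty$, since $|\theta^{1/q}|<\rho$. If $f$ vanishes to order $k\ge1$ at $\infty$, then $Sf$ vanishes there to order at least
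\[
|\yy|-b+qk\ge2-q+qk\ge k+1.
\]
Hence $S$ maps $\cV$ to itself, and its matrix in our basis is strictly triangular. It is completely continuous for the same reason as $T_D$. Therefore $\det(1-zS)=1$, and $(1-zS)^{-1}=\sum z^mS^m$ converges for all $z$. In particular the entries of $\bN$ are entire.

\emph{Step 2: a perturbation of finite rank.} Let $\cP\subset\cV$ be the span of the $u_i^{-j}\mathbf{e}_\nu$ with $1\le j\le y_i$. The map $f\mapsto([u_i^{-j}]W_if)_{i,j}$ kills $\cH$. Its restriction to $\cP$ has matrix $J:=\bN|_{z=0}$. This matrix is block diagonal with respect to $i$, and its $i$-th block is block triangular with $y_i$ diagonal blocks $W_i|_{u_i=0}$. Thus $\det J$ is the product in the statement, and it is non-zero.

For $f\in\cV$, let $\eta f$ be the unique element of $\cP$ such that $[u_i^{-j}]W_i(f-\eta f)=0$ for all $i$ and $1\le j\le y_i$. The map $\eta$ is continuous, and it has the following property.
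\begin{itemize}
\item[$(*)$] If $f$ has a pole of order at most $y_i$ at $\theta^{q^i}$, then $f-\eta f$ is holomorphic at $\theta^{q^i}$.
\end{itemize}
The matrix of $\eta(1-zS)^{-1}$ on $\cP$ is $J^{-1}\bN$. Put $S':=(1-\eta)S$. Then
\begin{align*}
\det(1-zS')&=\det\bigl(1+z\eta S(1-zS)^{-1}\bigr)\det(1-zS)\\
&=\det\bigl(\eta(1-zS)^{-1}\,\big|\,\cP\bigr)=\det\bN/\det J.
\end{align*}

\emph{Step 3: comparison with $T_{\chi E}$.} Let $\cV_k\subset\cV$ consist of the functions which are holomorphic at $\theta^{q^i}$ for all $i\ge k$. Then $\cV_0=\cH$, and $\cV_k=\cV$ for large $k$. If $f\in\cV_{k+1}$, then $Sf$ has a pole of order at most $y_i$ at $\theta^{q^i}$ for every $i\ge k$. By $(*)$ we get $S'f\in\cV_k$. So $S'$ preserves $\cH$ and is nilpotent on the finite dimensional space $\cV/\cH$.

For $f\in\cH$ we have $Sf=S'f+\eta Sf$, where $S'f\in\cH$ and $\eta Sf$ is analytic on $|X|\le\rho$. Hence $S'f=\Pi Sf=T_{\chi E}f$. We conclude that $\det(1-zS')=\det(1-zT_{\chi E})$.
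\end{proof}

\subsection{Infinite expansions}

\begin{proposition}\label{P:limit}
Let $G$ be regular, and let $\yy^0$ be an infinite expansion with terms at most $Y$. There is a neighborhood $\mathcal{U}$ of $\yy^0$ in the product space $\{0,\dots,Y\}^{\Z_{\ge0}}$ with the following properties. For $\yy\in\mathcal{U}$ the entries of $\bM(G,s)$ are entire in $z$, and $\Det\bM(G,s)$ exists and is entire in $z$. It depends continuously on $\yy\in\mathcal{U}$, uniformly for bounded $z$.
\end{proposition}

\begin{proof}
Choose $\delta$ as in Lemma \ref{L:germs}. The constants $C_1,C_2$ below depend only on $G$, $Y$ and $\delta$. Put $\sigma(i):=\sum_{k<i}y_k$. Since $q^i-q^k\ge q^i/2$ for $k<i$, Lemma \ref{L:germs} and \eqref{E:unorm} give
\begin{equation}\label{E:bounds}
\|\chi\|_i\le q^{q^i(C_1-\sigma(i)/2)},\qquad\|u_k^{-l}\|_i\le q^{C_1q^i},\qquad\|\widehat G^{\pm1}\|_i\le q^{C_1q^i}
\end{equation}
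for all $i,k\ge0$ and $1\leq l\le Y$.

Let $J$ be the constant term in $z$ of $\bM(G,s)$. As before, it is block diagonal with respect to $i$, and its $i$-th block has determinant $\det(G^{(i)}(\theta))^{y_i}$. The inverse of that block is made of Taylor coefficients of $\widehat G^{-1}$ of order less than $Y$. Write
\[
J^{-1}\bM(G,s)=1+\bR,\qquad\bR=\sum_{m\ge1}z^m\bR_m.
\]
We have $|[u_i^{-j}]f|\le\|f\|_i$ for $j\geq1$. So by \eqref{E:shift} and \eqref{E:bounds}, every entry $\varrho$ in the block row $(i,j)$ of $\bR_m$ satisfies
\[
\log_q|\varrho|\le q^{i+m}\Bigl(C_2-\frac{\sigma(i+m-1)}{2q}\Bigr).
\]
Choose $N_0$ such that $\sigma(N_0)\ge2q(C_2+1)$ for $\yy^0$. Let $\mathcal{U}$ consist of the $\yy$ which agree with $\yy^0$ in the indices below $N_0$. On $\mathcal{U}$ we then have $|\varrho|\le q^{-q^{i+m}}$ for $i+m>N_0$, and the remaining $\varrho$ are uniformly bounded.

It follows that the entries of $\bR$, and hence those of $\bM(G,s)$, are entire. Moreover the rows of $\bR$ tend to zero as $i\to\infty$, uniformly for $\yy\in\mathcal{U}$ and bounded $z$. There are at most $rY$ rows for each $i$. Hence the sum of all finite principal minors of $\bR$, including the empty one, converges uniformly. The quotient in Definition \ref{D:mellin} is the partial sum over the minors with indices $i<N$. So the limit exists and is entire.

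Finally, if $\yy$ and $\yy'$ agree in the indices below $N$, then $\|\chi_{\yy'}/\chi_\yy-1\|_i\le q^{q^i-q^N}$ for $i<N$. Thus each entry of each $\bR_m$ is continuous in $\yy$, and continuity of the limit follows from uniform convergence.
\end{proof}

\begin{proposition}\label{P:general}
Let $G$ be regular, and suppose that $B:=G^{-1}G^{(1)}$ lies in $\Mat_r(A[t])$. If $|\yy|\ge\deg_\theta B-q+2$, then the entries of $\bM(G,s)$ are entire in $z$, and $\Det\bM(G,s)=L(B,s)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:germs} we have $\widehat G(X^{q^m})=\widehat G\,\widehat B^{[m]}$. Thus $\bM(G,s)$ is the matrix $\bN$ for $E=\widehat B$, with $W_i$ the germ of $\widehat G$ at $\theta^{q^i}$. For finite $\yy$, the claim follows from Proposition \ref{P:finite} and \eqref{E:LT}.

For infinite $\yy$, apply the finite case to the truncations $(y_0,\dots,y_{N-1},0,\dots)$ and let $N\to\infty$. The left side converges by Proposition \ref{P:limit}. On the right side, each coefficient of $z$ is a finite linear combination of the continuous functions $y\mapsto\langle a\rangle^{-y}$.
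\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:regular}, Proposition \ref{P:general} applies to $G_\phi$. By definition, $L(B_\phi,s)=L(\phi^\vee,s-e)$.
\end{proof}

\begin{remark}\label{R:normalized}
We may also take $W_i=1$. The proof of Proposition \ref{P:limit} then applies with $\widehat B^{[m]}$ in place of $\widehat G(X^{q^m})$, since $\|\widehat B^{[m]}\|_i\le q^{Cq^{i+m}}$. So for every $B\in\Mat_r(A[t])$ and $|\yy|\ge\deg_\theta B-q+2$,
\[
L(B,s)=\det\Bigl(\sum_{m\ge0}z^m[u_i^{-j}]\bigl(\chi^{[m]}\widehat B^{[m]}u_k(X^{q^m})^{-l}\bigr)\Bigr)_{(i,j),(k,l)}.
\]
This version does not need uniformizability. For the matrix \eqref{E:B}, its entries are linear transforms in the sense of \S\ref{S:intromod}. For a Drinfeld module over $A$ we may instead take $B=(t-\theta)\Theta^{-1}$ and $\yy=(k+1,0,\dots)$ with $k\geq0$. This gives $L(\phi^\vee,k)$ as an explicit determinant of size $r(k+1)$ whenever all $\deg g_j\le k+q-1$. The explicit formula in \cite[\S1.2]{GG26b} has size $r$, and requires $g_j\in\F_q$ and $k\le q-1$.
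\end{remark}

\section{Drinfeld modular forms and the converse theorem}\label{S:modular}
In this section $B$ is the matrix \eqref{E:B}.

\subsection{The $L$-function as a transform of the modular form}

\begin{proof}[Proof of Theorem \ref{T:modular}(i) and (ii)]
The canonical expansion is infinite and depends continuously on $y$. So Proposition \ref{P:limit} gives the analytic assertions in (i). For a period $\lambda$ and $a\in A$ we have $Y_{a\lambda}=a(t)Y_\lambda$. Replacing $\ww$ by $\gamma\ww$ therefore multiplies $\cZ$ on the left by a matrix in $\GL_r(\F_q[t])$, all of whose germs equal the constant matrix $(\gamma^{\tr})^{-1}$. The numerator and denominator in Definition \ref{D:mellin} change by the same power of $\det\gamma$. This proves (i).

Part (ii) follows from Proposition \ref{P:general} and \eqref{E:LDrinfeld}. For \eqref{E:gamma}, note that $\omega^{(n+1)}(\theta)=-\tpi\ell_n$, so that
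\[
\det\cZ^{(i)}(\theta)=h^{q^i}(-\tpi\ell_{i+r-1})^{r-1}.\qedhere
\]
\end{proof}

\begin{remark}
The explicit formula of \cite[Thm.~1.11(iii)]{GG26a} can be written in the same shape. For $s=1$ and $\yy=(1,0,\dots)$ no hyperderivatives occur, so we may use $G=\Omega^{-1}\Psi^{\tr}$ without twisting. Then $\bM(G,1)=-\tpi\sum_m(\Psi^{\tr})^{(m)}(\theta)$. The columns of $\Psi^{\tr}$ have the form $\psi,\psi^{(-1)},\dots,\psi^{(1-r)}$, and the first row of $\Psi^{\tr}(\theta)^{-1}$ is $-\ww^{\tr}$. When the series converges, column operations give $\Det\bM(G,1)=-\ww^{\tr}\sum_m\psi^{(m)}(\theta)$. In the basis of \cite{GG26a} one has $\mathbf{p}_\zz=\zz\mathbf{e}_1$. So Theorem \ref{T:log} and Remark \ref{R:residue} identify the terms of this sum with the coefficients of $\Log_\phi$. The sum is thus $\Log_\phi(1)$, which is the transform in that formula.
\end{remark}

\subsection{The converse theorem}\label{S:converse}

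\begin{proof}[Proof of Theorem \ref{T:modular}(iii)]
Let $1\le n\le r$ and assume that $g_1,\dots,g_{n-1}\in A$. We shall deduce that $g_n\in A$ from the coefficient of $z^n$ in $\cL(\ww,s)$. Put
\[
c(X):=\theta-X^{q^r},\qquad H:=c^{[n-1]}\,\widehat a_n(X^{q^{n-1}}).
\]
Then $H$ is a germ at $\theta^{q^i}$ for each $i>-n$, and $\|H\|_i\le q^{Cq^i}$ for $i\ge0$. We write $\Res_i$ for the residue at $\theta^{q^i}$, and use the notation $u_i$ for negative $i$ too.

\emph{Step 1: the coefficient of $z^n$.} Let $B'\in\Mat_r(A[t])$ be obtained from $B$ by replacing $a_n,\dots,a_r$ with $0$. We claim that the coefficient of $z^n$ in $\cL(\ww,s)-L(B',s)$ is
\begin{equation}\label{E:coef}
\sum_{i>-n}\Res_i\frac{\chi^{[n]}H\,dX}{X^{q^n}-X}.
\end{equation}
By \eqref{E:bounds}, this sum converges uniformly over $\yy$ and its long truncations. In view of Proposition \ref{P:limit}, it is enough to prove the claim for a finite $\yy$ with $|\yy|$ large, with $\Det\bM(\cZ,s)$ in place of $\cL(\ww,s)$.

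For such a $\yy$, let $W_i$ be the germs of $\widehat\cZ$, and write $\widehat\cZ(X^{q^m})=W_i\widehat B^{[m]}$. With the $W_i$ fixed, both \eqref{E:coef} and $\bM(\cZ,s)\bmod z^{n+1}$ involve only finitely many Taylor coefficients of $\widehat a_n,\dots,\widehat a_r$, at finitely many points. By Hermite interpolation we may replace each of $\widehat a_n,\dots,\widehat a_r$ by a polynomial in $X^{-1}$. Then $\widehat B$ becomes a matrix $E$ of Laurent polynomials whose degree is bounded independently of $\yy$. By Proposition \ref{P:finite}, we have to compute $\det(1-zT_{\chi E})$ modulo $z^{n+1}$.

Write $T_{\chi E}=T_1+T_2$, where $T_1$ comes from the first column of $E$ and $T_2$ from its superdiagonal. Then $T_2$ is strictly block triangular, and
\[
1-zT_{\chi E}=(1-zT_2)\bigl(1-z(1-zT_2)^{-1}T_1\bigr).
\]
Only the first block column of $(1-zT_2)^{-1}T_1$ is non-zero. In terms of the operators of \S\ref{S:trace} for $r=1$, we obtain
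\[
\det(1-zT_{\chi E})=\det\Bigl(1-\sum_{j=1}^rz^jU_j\Bigr),\qquad U_j:=T_{\chi c}^{\,j-1}\,T_{\chi\widehat a_j}.
\]
By \eqref{E:LT}, omitting the terms with $j\ge n$ gives $L(B',s)$. So the coefficient in question is $-\Tr U_n$.

The map $f\mapsto\chi c\,f(X^q)$ preserves $\CI[[X]]$. Hence $U_nX^{-k}=\Pi(\chi^{[n]}HX^{-kq^n})$, where the rational function $\chi^{[n]}H$ is expanded at $0$. Since $1/(X^{q^n}-X)=\sum_{k\ge1}X^{-1-(q^n-1)k}$ for $|X|>1$, the trace of $U_n$ is the coefficient of $X^{-1}$ in $\chi^{[n]}H/(X^{q^n}-X)$ on the annulus $1<|X|<q^{q^{1-n}}$. By the residue theorem, $-\Tr U_n$ is the sum of the residues beyond this annulus. There is no residue at $\infty$ when $|\yy|$ is large. This proves the claim.

\emph{Step 2: vanishing of moments.} Let $\chi_*:=\prod_{i\ge0}u_i^{-2}$. If $P$ is a product of finitely many distinct $u_i$ with $i\geq0$, then $P\chi_*$ is the function $\chi$ of a canonical expansion. Both $\cL(\ww,s)$ and $L(B',s)$ are Dirichlet series. So by Step 1 and \eqref{E:norm}, there are constants $c'_a$ such that
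\begin{equation}\label{E:sym}
\sum_{i>-n}\Res_i\frac{\mathcal{W}(X,X^q,\dots,X^{q^{n-1}})\chi_*^{[n]}H\,dX}{X^{q^n}-X}=\sum_{\deg a=n}c'_a\,\mathcal{W}(\text{roots of }a)
\end{equation}
for $\mathcal{W}=P(X_1)\cdots P(X_n)$. By \eqref{E:bounds}, the left side converges for every polynomial $\mathcal{W}$.

For $P=\prod_{j=1}^k(1-v_jX)$, both sides are polynomials in $v_1,\dots,v_k$. They agree when the $v_j$ run through $k$ disjoint infinite subsets of $\{\theta^{-q^i}:i\ge0\}$, so they agree identically. By homogeneity and Zariski density, \eqref{E:sym} holds for all $P\in\CI[X]$. Comparing coefficients with respect to the coefficients of $P$, we get \eqref{E:sym} for all monomial symmetric polynomials, and hence for every symmetric $\mathcal{W}$.

Let $e_j$ be the elementary symmetric polynomials. The right side of \eqref{E:sym} vanishes on the ideal generated by the $e_j^q-e_j$. We determine the image of this ideal under the substitution $X_k\mapsto X^{q^{k-1}}$. The symmetric polynomials map onto the subalgebra $R\subset\CI[X]$ generated by the coefficients of $\mathfrak{p}(T):=\prod_{k=0}^{n-1}(T-X^{q^k})$. Up to sign, the $e_j^q-e_j$ map to the coefficients of
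\[
\prod_{k=1}^{n}(T-X^{q^k})-\mathfrak{p}(T)=(X-X^{q^n})\frac{\mathfrak{p}(T)}{T-X}.
\]
The coefficients of $\mathfrak{p}(T)/(T-X)$ span the same $R$-module as $1,X,\dots,X^{n-1}$. This module is $\CI[X]$, since $\mathfrak{p}(X)=0$. So the image of the ideal is $(X^{q^n}-X)\CI[X]$, and
\begin{equation}\label{E:moments}
\sum_{i>-n}\Res_i\bigl(f\chi_*^{[n]}H\,dX\bigr)=0\qquad\text{for all }f\in\CI[X].
\end{equation}

\emph{Step 3: interpolation by a polynomial.} We have $\chi_*^{[n]}=\prod_{i>-n}u_i^{-m_i}$ with $1\le m_i\le2q^n$. Let $I\subset\Z_{\ge0}$ be finite and let $N>\max I$. Apply \eqref{E:moments} to the polynomial $f$ for which
\[
f\chi_*^{[n]}=\prod_{i>N}u_i^{-m_i}\prod_{i\in I}(X-\theta^{q^i})^{-1}.
\]
By \eqref{E:unorm}, the residue at an index $i>N$ has absolute value at most $q^{(C'-\#I)q^i}$, where $C'$ does not depend on $I$ or $N$. Suppose that $\#I>C'$, and let $N\to\infty$. The first product tends to $1$ on bounded sets, and we get
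\[
\sum_{i\in I}\frac{H(\theta^{q^i})}{\prod_{k\in I,\,k\ne i}(\theta^{q^i}-\theta^{q^k})}=0.
\]
Thus all divided differences of a fixed large order vanish. Hence there is a polynomial $\sum_k\epsilon_kX^k\in\CI[X]$ which takes the value $H(\theta^{q^i})$ at $\theta^{q^i}$ for every $i\ge0$.

\emph{Step 4: integrality.} Write
\[
a_n^{q^{n-1}}\prod_{k=0}^{n-2}(t-\theta^{q^{r+k}})=\sum_{k=0}^{n-1}H_kt^k,\qquad H_k\in\Ks.
\]
Then $H(\theta^{q^i})=\sum_k\theta^kH_k^{q^i}$. By Step 3, the element
\[
\sum_k\theta^k\otimes H_k-\sum_k\epsilon_k\otimes\theta^k\in\CI\otimes_{\F_q}\Ks
\]
is killed by all the maps $\alpha\otimes\beta\mapsto\alpha\beta^{q^i}$ with $i\geq0$. It is therefore zero, because the Moore determinant of $\F_q$-linearly independent elements does not vanish \cite[\S1.3]{Gos96}. Apply to the first factor an $\F_q$-linear form on $\CI$ which sends $\theta^{n-1}$ to $1$ and $1,\theta,\dots,\theta^{n-2}$ to $0$. This gives $g_n^{q^{r-1}}=H_{n-1}\in A$. Since $g_n$ is separable over $K_\infty$, it lies in $K_\infty$. A Laurent series in $1/\theta$ whose $q^{r-1}$-th power is a polynomial is itself a polynomial. So $g_n\in A$, and the induction is complete.
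\end{proof}

\subsection{Finite formulas}

\begin{proof}[Proof of Theorem \ref{T:nogo}]
Suppose that such a polynomial exists, and let $n$ be its total degree. Let $a_*$ be a product of $n+1$ distinct monic primes, and put $N:=\deg a_*$. We fix $g_2,\dots,g_r$ and regard the coefficient of $z^N$, on each side, as a function of $g=g_1\in A$. The matrix $B$ is the sum of a fixed matrix and $g^{q^{r-1}}E_{11}$, where $E_{11}$ is the matrix unit. Also $\cZ^{-1}\cZ^{(m)}=BB^{(1)}\cdots B^{(m-1)}$. Hence both coefficients are finite sums of terms $\beta(g,\dots,g)$, where $\beta$ is $\F_q$-multilinear in at most $N$ arguments.

Take the $N$-fold finite difference in directions $f_1,\dots,f_N\in A$. If $r=1$, do this at a base point of large degree, so that $g=0$ does not occur. The terms with fewer than $N$ arguments disappear, and the others become $\sum_{\pi}\beta(f_{\pi(1)},\dots,f_{\pi(N)})$, summed over all permutations. Identify $A^{\otimes N}$ with $\F_q[X_1,\dots,X_N]$ and extend scalars. We obtain two expressions for one linear form $\Lambda$ on $\CI[X_1,\dots,X_N]$.

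On the side of the transforms, each $\beta$ with $N$ arguments is a constant times a product of at most $n$ factors of the shape $\kappa_m\bigl((f_1f_2^q\cdots f_m^{q^{m-1}})^{q^{r-1}}E_{11}\bigr)$, in disjoint sets of arguments. Since $f^q=f(\theta^q)$ for $f\in A$, such a $\beta$ factors through restriction to a closed subvariety of $\CI^N$ on which the coordinates split into at most $n$ strings $(\xi,\xi^q,\dots,\xi^{q^{m-1}})$. Let $\Sigma$ be the union of these finitely many subvarieties. Then $\Lambda(\mathcal{W})=0$ whenever $\mathcal{W}$ vanishes on $\Sigma$.

On the side of the $L$-function, \eqref{E:LB} and \eqref{E:LDrinfeld} show that the coefficient is homogeneous of degree $N$ in the entries of the matrices $\widehat B(\zeta)$. Its part with $N$ arguments is found by replacing $B$ with $g^{q^{r-1}}E_{11}$. That part is $\sum_{\deg a=N}\langle a\rangle^{-y}\prod_{a(\zeta)=0}g(\zeta)$. So if $\zeta_{a,1},\dots,\zeta_{a,N}$ are the roots of $a$, then
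\[
\Lambda(\mathcal{W})=\sum_{\deg a=N}\langle a\rangle^{-y}\sum_\pi\mathcal{W}(\zeta_{a,\pi(1)},\dots,\zeta_{a,\pi(N)}).
\]
The roots of $a_*$ are distinct and form $n+1$ Frobenius orbits. Hence the point $(\zeta_{a_*,1},\dots,\zeta_{a_*,N})$ does not lie on $\Sigma$, and it occurs only once in this sum. Choose $\mathcal{W}$ equal to $1$ at that point, and vanishing on $\Sigma$ and at all other points in the sum. Then $0=\Lambda(\mathcal{W})=\langle a_*\rangle^{-y}$, a contradiction.
\end{proof}

\end{document}
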